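\documentclass[prd,reprint,amsmath,nofootinbib]{revtex4-1}

\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Rs}{{}^{(3)}\!R}

\begin{document}

\title{Horndeski beyond McVittie:\\ Exact accreting cosmological black holes with regular horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

The generalized McVittie spacetime solves a Horndeski theory, but each of its time slices ends on a curvature singularity that is visible from outside. We show that the same theory has exact accreting solutions without this defect. We first obtain, up to one quadrature, the general spherically symmetric solution with timelike scalar gradient of every Horndeski action in the extended cuscuton class. Generalized McVittie is its shear-free case. For one minimally coupled action we then find an elementary, smooth and globally hyperbolic solution for every mass and every positive decreasing Hubble function. Below a Nariai-type mass bound it has a regular event horizon of strictly increasing area. Finally, among the actions that support generalized McVittie with a mass growing more slowly than the scale factor, we give a necessary and sufficient condition for trapped spheres to occur in the outer region of some solution. For $a \propto t^p$ and a mass scale proportional to $a^n$, $0<n<1$, the condition is $np < 1/3$.

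\end{abstract}

\maketitle

\section{Introduction}

A black hole in an expanding universe should absorb some of the medium that drives the expansion, and it is hard to describe this process exactly. The McVittie metric \cite{McVittie} excludes accretion by assumption. It solves the equations of the cuscuton \cite{cuscuton,Abdalla}, a scalar field with no propagating mode. Faraoni and Jacques \cite{FaraoniJacques} allowed its mass to depend on time, and Afshordi, Fontanini and Guariento (AFG) \cite{AFG} showed that this generalized McVittie metric solves a Horndeski theory \cite{Horndeski} with kinetic gravity braiding \cite{KGB}. Their action was later recognized as a member of the \emph{extended cuscuton} class, which propagates only two tensor modes \cite{ITK}. Miranda \emph{et al.} \cite{Miranda} added a non-minimal coupling and matter.

These results supply a source for the metric, but leave its geometry unchanged. When the mass $m$ varies, the energy density diverges at areal radius $2m$ on every slice, and light can travel from there to distant observers. Even for constant mass, the black-hole horizon is reached only at infinite cosmic time \cite{Kaloper,Lake}, and it is in general only finitely differentiable \cite{Li}. The mass of generalized McVittie therefore does not grow by absorption through a regular horizon.

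Regular horizons have been obtained in other ways. Cadoni \emph{et al.} \cite{Cadoni} use an anisotropic fluid with no energy flux, whose stresses are read off from a chosen mass function. Babichev, Charmousis and Lecoeur \cite{BCL} obtain exact solutions, including rotating ones, by a conformal transformation of a stealth Kerr black hole, so that the expansion resides in the conformal factor. Smulders and Noller \cite{SmuldersNoller} construct accreting solutions with cosmological hair by approximate and numerical methods. Closest to our work, De Felice \emph{et al.} \cite{VCDMbh} integrated the spherical sector of VCDM gravity and found free functions of time and regular trapping horizons. That theory contains the solutions of the ordinary cuscuton \cite{VCDMcusc}, and so covers the case without braiding. Its integration relies on the trace of the gravitational momentum being homogeneous, which fails when braiding and shear are both present.

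This leaves open whether the Horndeski field that makes the mass grow can also feed a black hole with a regular horizon. We show that it can, once the flow is allowed to have shear. The spherical equations remain integrable, for the AFG action and for all Horndeski members of the extended cuscuton class. Among the new solutions is an elementary one whose slices are complete Cauchy surfaces. It agrees with generalized McVittie at large distances, and its event horizon is crossed at finite cosmic time, with the metric and the field both smooth there. We know of no earlier exact cosmological black hole with these properties sourced by a minimally coupled braided field. We also determine which AFG actions allow trapped spheres outside the outermost minimal sphere. Some do not, including the explicit example of Ref.~\cite{AFG}.

Section~\ref{sec:action} puts the actions in a common form. In Sec.~\ref{sec:solution} we integrate their equations and present the elementary solution. Section~\ref{sec:causal} treats its causal structure and the condition on the action, and Sec.~\ref{sec:conclusions} contains our conclusions. An existence proof is given in the Appendix. The signature is $(-,+,+,+)$, we set $8\pi G = 1$, and masses are expressed as lengths. A dot is a time derivative, a prime is a derivative with respect to the areal radius $r$, and a subscript $,\varphi$ is a derivative with respect to the field.

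\section{Actions without a propagating scalar}\label{sec:action}

With $X = -\frac12 \nabla_\mu \varphi \nabla^\mu \varphi$, the action of Ref.~\cite{AFG} is
\begin{equation}\label{SAFG}
\begin{split}
  S = \int \ud^4 x \sqrt{-g} \Big\{ & \tfrac12 R + f_1 + f_2 \sqrt{X} + g_0 \ln X \, \square \varphi \\
  & + 2X \left[ (2 - \ln X) g_{0,\varphi} - 3 g_0^2 \right] \Big\} \,.
\end{split}
\end{equation}
For now $f_1$, $f_2$ and $g_0$ are unrelated smooth functions of $\varphi$. We assume $X>0$ throughout, and choose the time coordinate so that $\varphi = \varphi(t)$ with $\dot\varphi < 0$. Let $N$, $\gamma_{ij}$, $K_{ij}$ and $u^\mu$ be the lapse, metric, extrinsic curvature and future unit normal of the slices, with $K = \nabla_\mu u^\mu$. Then $\nabla^\mu \varphi = v u^\mu$, where $v = \sqrt{2X} = -\dot\varphi/N$. Two integrations by parts give
\begin{equation}
\begin{split}
  g_0 \ln X \, \square\varphi &\simeq 2X g_{0,\varphi} \ln X - 2 g_0 u^\mu \nabla_\mu v \\
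  &\simeq 2X g_{0,\varphi} (\ln X - 2) + 2 g_0 v K \,,
\end{split}
\end{equation}
so the terms with $g_{0,\varphi}$ cancel in \eqref{SAFG}. Define
\begin{equation}\label{defs}
\begin{gathered}
  \ell \equiv e^{-\int g_0 \ud\varphi} \,, \qquad M \equiv \dot\ell/\ell = -g_0 \dot\varphi \,, \qquad U \equiv -f_1 \,,\\
  w \equiv -\frac{f_2 \dot\varphi}{2\sqrt2} \,, \qquad \cK_{ij} \equiv K_{ij} - \frac{M}{N} \gamma_{ij} \,.
\end{gathered}
\end{equation}
The remaining terms $2 g_0 v K - 3 g_0^2 v^2$ complete a square, and the action becomes the case $\eta = 0$ of
\begin{equation}\label{SADM}
\begin{split}
  S = \int \ud t\, \ud^3 x \sqrt{\gamma} \Big[ & \frac{N}{2} \left( \cK_{ij} \cK^{ij} - \cK^2 - 2U \right) \\
  & + \frac{N + \eta(t)}{2} \, \Rs + 2w \Big] \,.
\end{split}
\end{equation}

We include $\eta$ in order to cover a larger class. According to Eqs.~(24) and (48) and Sec.~III\,B of Ref.~\cite{ITK}, the extended cuscuton theories that lie within the Horndeski family have Lagrangian density $N\sqrt{\gamma}\,L$, with
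\begin{equation}\label{Lext}
\begin{split}
  L = {}& v_4 \left( \Rs + K_{ij} K^{ij} - K^2 \right) + \frac{v_3 K}{N} - \frac{3 v_3^2}{8 v_4 N^2} \\
  & + u_2 + \frac{v_2 + b_1 \Rs}{N}
\end{split}
\end{equation}
and five arbitrary functions of time. The first line is again a completed square, with $M = v_3/(4 v_4)$. For $v_4>0$, passing to the metric $2 v_4 g_{\mu\nu}$ sets $v_4 = 1/2$, shifts $M$ and rescales the other functions. The result is \eqref{SADM}. It is therefore enough to solve \eqref{SADM} for arbitrary $M$, $U$, $w$ and $\eta$.

\section{McVittie metric with shear}\label{sec:solution}

The general spherically symmetric metric adapted to the field is
\begin{equation}
  \ud s^2 = -N^2 \ud t^2 + \Lambda^2 (\ud\chi + \beta\, \ud t)^2 + r^2 \ud\Omega^2 \,,
\end{equation}
where $N$, $\Lambda$, $\beta$ and $r$ depend on $(t,\chi)$. We write $\partial_0 = \partial_t - \beta \partial_\chi$ and use a subscript $e$ for the proper radial derivative $\Lambda^{-1} \partial_\chi$. The eigenvalues $k = \cK^\theta{}_\theta$ and $q = \cK^\chi{}_\chi$ are given by
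\begin{equation}\label{kq}
  Nk + M = \partial_0 \ln r \,, \quad Nq + M = \partial_0 \ln\Lambda - \partial_\chi \beta \,.
\end{equation}
The shear of the flow is proportional to $q - k$.

\subsection{Einstein equations}

Because the rotation group is compact, the symmetry may be imposed in the action \cite{Palais}. The reduced Lagrangian is
\begin{equation}
\begin{split}
  \mathcal{L} = \Lambda \big[ & (N + \eta)(1 - r_e^2 - 2 r r_{ee}) \\
  & - N r^2 (k^2 + 2kq + U) + 2 w r^2 \big] \,.
\end{split}
\end{equation}
Varying $N$, $\beta$ and $\Lambda$, with $k$ and $q$ given by \eqref{kq}, we obtain
\begin{subequations}\label{EE}
\begin{align}
  0 ={}& 1 - r_e^2 - 2 r r_{ee} + r^2 (k^2 + 2kq - U) \,, \label{ham}\\
  0 ={}& (rk)_e - q\, r_e \,, \label{mom}\\
  0 ={}& (N + \eta)(1 - r_e^2) - 2 r r_e N_e + N r^2 (3k^2 - U) \nonumber\\
  & + 2 r^2 (\partial_0 k + 3Mk + w) \,. \label{evo}
\end{align}
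\end{subequations}
We work in regions where $r_e \neq 0$. The Noether identity for changes of $\chi$ expresses $r_e\, \delta S/\delta r$ in terms of Eqs.~\eqref{EE} and their derivatives, so the equation for $r$ adds nothing.

By analogy with the Misner--Sharp mass \cite{MisnerSharp}, define $m$ through
\begin{equation}\label{F}
  r_e^2 = F \equiv 1 - \frac{2m}{r} - \frac{U r^2}{3} + r^2 k^2 \,.
\end{equation}
Given \eqref{mom}, $2m_e$ equals $r_e$ times the right-hand side of \eqref{ham}. The Hamiltonian constraint therefore says that $m = m(t)$.

Now choose $\chi = r$. Then $\Lambda = F^{-1/2}$ and $\beta = -r(Nk + M)$, and the metric is
\begin{equation}\label{metric}
  \ud s^2 = -N^2 \ud t^2 + \frac{\left[ \ud r - r (Nk + M) \ud t \right]^2}{F} + r^2 \ud\Omega^2 \,.
\end{equation}
It is useful to introduce
\begin{equation}
  x \equiv r/\ell \,, \qquad D \equiv \partial_t + M r \partial_r \,,
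\end{equation}
so that $D$ is the time derivative at fixed $x$ and $\partial_0 = D + rNk\,\partial_r$. Equation \eqref{F} implies
\begin{equation}
  rF' = 1 - F + r^2 (3k^2 - U) + 2 r^3 k k' \,,
\end{equation}
which reduces \eqref{evo} to
\begin{equation}\label{lapseeq}
  2FN' - NF' = 2r \left( Dk + 3Mk + W \right) \,,
\end{equation}
where $W \equiv w + \eta (1 - F)/(2r^2)$.

It remains to impose \eqref{mom}, which now reads $q = (rk)'$. The second of Eqs.~\eqref{kq} gives
\begin{equation}
  2FN \left[ q - (rk)' \right] = rk \left( 2FN' - NF' \right) - DF \,.
\end{equation}
By \eqref{lapseeq}, the momentum constraint is thus equivalent to
\begin{equation}\label{DF}
  DF = 2 r^2 k \left( Dk + 3Mk + W \right) \,.
\end{equation}
On the other hand, applying $D$ to \eqref{F} gives
\begin{equation}
\begin{split}
  DF ={}& -\frac{2(\dot m - Mm)}{r} - \frac{r^2}{3} (\dot U + 2MU) \\
  & + 2 r^2 k (Dk + Mk) \,.
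\end{split}
\end{equation}
The derivative $Dk$ cancels between these two expressions. What is left is algebraic:
\begin{equation}\label{alg}
  2Mk^2 + Wk + \frac{\dot U + 2MU}{6} = -\frac{\dot m - Mm}{r^3} \,.
\end{equation}
This equation is at most cubic in $k$, and at most quadratic when $\eta = 0$. Once it is solved, \eqref{lapseeq} integrates to
\begin{equation}\label{lapse}
  N = \sqrt{F} \left[ N_0(t) + \int^r \frac{r \left( Dk + 3Mk + W \right)}{F^{3/2}} \, \ud r \right] .
\end{equation}

\subsection{Field equation and general solution}

General covariance makes the divergence of the metric equations proportional to $(\delta S/\delta\varphi) \nabla_\mu \varphi$. Since $\nabla_\mu\varphi \neq 0$, the scalar equation follows from those already solved. Each step above can also be reversed. We have therefore proved the following.

\emph{In a region where $X>0$ and $r_e \neq 0$, a spherically symmetric configuration solves the theory \eqref{SADM} if and only if its metric locally has the form \eqref{metric}, where $k$ is a smooth root of \eqref{alg}, and $F>0$ and $N>0$ are given by \eqref{F} and \eqref{lapse} for some functions $m(t)$ and $N_0(t)$.}

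A change of time coordinate trades $N_0(t)$ for $\varphi(t)$. Unless $M = w = \eta = 0$, the general solution thus contains two free functions: the mass and the rate at which the field evolves.

The shear $q - k = rk'$ vanishes when $k$ is independent of $r$. For $\eta = 0$ both sides of \eqref{alg} must then vanish, which forces $m \propto \ell$. This is the mass law of Ref.~\cite{AFG}. It is a consequence of vanishing shear, and the action alone does not impose it.

\subsection{Cosmological boundary conditions}

From now on $\eta = 0$, and we consider the actions that admit the spatially flat generalized McVittie metric. In terms of a function $h(\varphi)>0$, they are \cite{AFG}
\begin{equation}\label{tuned}
  f_1 = -3h^2 \,, \qquad f_2 = 2\sqrt2 \left( h_{,\varphi} - 3 g_0 h \right) \,,
\end{equation}
or $U = 3h^2$ and $w = -\dot h - 3Mh$. We call a solution asymptotically FLRW if $F \to 1$, $N \to 1$ and $k \to h$ as $r \to \infty$. By \eqref{metric}, its Hubble function is
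\begin{equation}\label{Hubble}
  H = h + M \,.
\end{equation}
Set $k = h(1 - y)$ and $\epsilon \equiv Mh - \dot h$. Equations \eqref{F} and \eqref{alg} become
\begin{gather}
  F = 1 - \frac{2m}{r} + h^2 r^2 (y^2 - 2y) \,, \label{Fy}\\
  \epsilon h y - 2Mh^2 y^2 = \frac{\dot m - Mm}{r^3} \,. \label{algy}
\end{gather}
The case $y = 0$, $N = \sqrt{F}$ is generalized McVittie. When $\epsilon \neq 0$ we define
\begin{equation}\label{sigmac}
  \sigma \equiv \frac{4Mh}{\epsilon} = \frac{4 g_0 h}{h_{,\varphi} + g_0 h} \,, \qquad c \equiv \frac{\dot m - Mm}{\epsilon} \,.
\end{equation}
The root of \eqref{algy} that vanishes at infinity is
\begin{equation}\label{ys}
  y = \frac{2c}{h r^3 (1 + s)} \,, \qquad s \equiv 1 - \sigma y = \sqrt{1 - \frac{2\sigma c}{h r^3}} \,.
\end{equation}
Since $Dk + 3Mk + w = -D(h r^3 y)/r^3$, the lapse is
\begin{equation}\label{lapsey}
  N = \sqrt{F} \left[ 1 + \int_r^\infty \frac{D(h r^3 y)}{r^2 F^{3/2}} \, \ud r \right] .
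\end{equation}

\subsection{An example}\label{sec:example}

The integral in \eqref{lapsey} vanishes if $h r^3 y$ depends on $x$ alone. This happens when $c$ and $\sigma/(h\ell^3)$ are constant. Accordingly, take constants $g_0>0$ and $B>0$, put $\ell = e^{-g_0\varphi}$, and choose
\begin{equation}\label{hB}
  h = B \left( \ell^{-3} - \ell \right) \,, \qquad 0 < \ell < 1 \,.
\end{equation}
The action is \eqref{SAFG} with
\begin{equation}\label{theory}
\begin{split}
  f_1 &= -3B^2 \left( e^{3 g_0 \varphi} - e^{-g_0 \varphi} \right)^2 \,, \\
  f_2 &= 8\sqrt2\, g_0 B\, e^{-g_0 \varphi} \,.
\end{split}
\end{equation}
Here $\epsilon = 4MB\ell^{-3}$, $w = 4MB\ell$ and $\sigma = h\ell^3/B$. Writing $m = m_0 \ell - ch$, we find from \eqref{Fy} and \eqref{ys}
\begin{subequations}\label{example}
\begin{gather}
  s = \sqrt{1 - \frac{2c}{B x^3}} \,, \qquad k = B \left( s\, \ell^{-3} - \ell \right) \,, \\
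  F = 1 - \frac{2m_0}{x} + P^2 \,, \\
  P \equiv Bx(1 - s) = \frac{2c}{x^2 (1 + s)} \,.
\end{gather}
\end{subequations}
The definition of $c$ in \eqref{sigmac} becomes $\ell \dot m_0 = h \dot c$, and
\begin{equation}\label{Dkex}
  Dk + 3Mk + w = -\frac{\dot c}{r^3 s} \,.
\end{equation}
Constant $m_0$ and $c$ therefore give an exact solution with $N = \sqrt{F}$, for any $\varphi(t)$:
\begin{equation}\label{trumpet}
  \ud s^2 = -F \ud t^2 + \ell^2 \bigg[ \Big( \frac{\ud x}{\sqrt{F}} - x k\, \ud t \Big)^2 + x^2 \ud\Omega^2 \bigg] .
\end{equation}
At large $x$ we have $F = 1 - 2m_0/x + O(x^{-4})$ and $k = h + O(x^{-3})$. The far field is that of generalized McVittie with mass $m_0 \ell(t)$.

We fix $c$ by requiring the slices to end in an infinite cylinder, like the trumpet slices of Schwarzschild and Schwarzschild--de~Sitter \cite{Estabrook,Dennison}. This requires a double zero of $F$. For $c>0$, using $x \partial_x s = 3(1 - s^2)/(2s)$, we have
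\begin{equation}
  \partial_x (xF) = 1 - 3P^2/s \,.
\end{equation}
On the range where $s>0$, the ratio $P^2/s$ falls from infinity to zero with nonvanishing derivative. Hence $xF$ has a single, nondegenerate minimum, at some $x_*$. In terms of $s_* = s(x_*)$, the minimum value is zero precisely when
\begin{equation}\label{critical}
\begin{gathered}
  B x_* = \frac{\sqrt{s_*/3}}{1 - s_*} \,, \qquad 2m_0 = x_* \left( 1 + \frac{s_*}{3} \right) \,, \\
  c = \frac{1 + s_*}{2} \sqrt{\frac{s_*}{3}} \; x_*^2 \,.
\end{gathered}
\end{equation}
As $s_*$ runs over $(0,1)$, $Bm_0$ increases from zero to infinity. Each $m_0>0$ thus determines exactly one $c>0$. We call the metric \eqref{trumpet} with this $c$, on $x > x_*$, the \emph{trumpet solution}.

The constancy of $m_0$ and $c$ is in fact forced. Consider any asymptotically FLRW solution of \eqref{theory} whose slices, over an interval of time, end at a double zero of $F$ where $k<0$. Then $s_* < \ell^4 < 1$, so $c>0$, and $F \geq 0$ near the zero at all nearby times. It follows that $DF = 0$ at the zero. Equations \eqref{DF} and \eqref{Dkex} give $\dot c = 0$, and then $\dot m_0 = 0$. The inner boundary condition removes the free mass function and fixes the accretion rate,
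\begin{equation}\label{rate}
  \dot m = M m_0 \ell - c \dot h > 0 \,.
\end{equation}

The expansion history can still be prescribed. Let $H(t)$ be any smooth function on $(t_b,\infty)$ with $\dot H < 0$ and limit $H_\infty \geq 0$. This includes dust, radiation and $\Lambda$CDM histories with a big bang at $t_b$. By \eqref{Hubble} we need an increasing solution of
\begin{equation}\label{clock}
  \dot\ell = \ell \left[ H(t) - h(\ell) \right] \,.
\end{equation}
Consider the strip $H_\infty < h(\ell) < H(t)$ in the $(t,\ell)$ plane, and recall that $h$ decreases with $\ell$. On the edge $h = H$ we have $\dot H - \dot h = \dot H < 0$, and on the edge $h = H_\infty$ we have $\dot h < 0$. Both edges are crossed transversally outwards. On a closed cross section of the strip, the initial values that leave through one edge or the other form two disjoint, nonempty, relatively open sets. These cannot cover an interval, so some solution stays in the strip at all later times. It also stays there at all earlier times, since the strip cannot be entered. Along this solution $M = H - h$ is positive and tends to zero, and $\ell$ increases to the value $\ell_\infty \leq 1$ at which $h = H_\infty$.

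The case without braiding provides a check of the boundary condition. For $g_0 = 0$ and constant $c$, Eqs.~\eqref{Fy}--\eqref{lapsey} give
\begin{equation}
  k = H - \frac{c}{r^3} \,, \qquad N^2 = F = 1 - \frac{2m_0}{r} + \frac{c^2}{r^4} \,,
\end{equation}
with $m = m_0 - cH$. This cuscuton solution belongs to the family of Ref.~\cite{VCDMbh}. A double zero requires $c = 3\sqrt3\, m_0^2/4$, as in Ref.~\cite{Estabrook}, and so $\dot m = -(3\sqrt3/4)\, m_0^2 \dot H$. For comparison, a test fluid with $p = \alpha\rho$ is accreted at the rate \cite{Michel,BDE}
\begin{equation}
  \dot m = \frac{(1 + 3\alpha)^{(1 + 3\alpha)/(2\alpha)}}{4 \alpha^{3/2}} \, m^2 \, \frac{\rho + p}{2} \,.
\end{equation}
Here $(\rho + p)/2 = -\dot H$. In the formal limit of infinite sound speed, appropriate to the cuscuton, the prefactor tends to the same number $3\sqrt3/4$.

\section{Causal structure}\label{sec:causal}

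Along a future-directed causal curve of the metric \eqref{metric},
\begin{equation}\label{cone}
  \frac{(\ell \dot x - rNk)^2}{F} + r^2 |\dot\Omega|^2 \leq N^2 \,.
\end{equation}
In particular,
\begin{equation}\label{rays}
  \dot x \leq \frac{N\psi}{\ell} \,, \qquad \psi \equiv rk + \sqrt{F} \,,
\end{equation}
with equality for outgoing radial null geodesics, which we simply call rays. The null expansions of a symmetry sphere are
\begin{equation}\label{theta}
  \theta_\pm = \frac{2}{r} \left( rk + \frac{rM}{N} \pm \sqrt{F} \right) \,,
\end{equation}
and the sphere is trapped when $\theta_+ < 0$.

We say that a curve escapes if $x \to \infty$ along it, and define the black hole as the set of events from which no causal curve escapes. Suppose that every ray that exceeds some fixed value of $x$ escapes, and that some ray does not escape. Since rays do not cross, the escaping ones start from an open half-line of initial radii. Let $x_H(t)$ be the ray that starts from its endpoint. If $x_H$ remains in the smooth region for all time, it generates the event horizon. Indeed, all rays outside it escape, and by \eqref{rays} no causal curve crosses it outwards.

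\subsection{The trumpet black hole}

Consider the trumpet solution on $t > t_b$, $x > x_*$, with $\ell(t)$ the solution of \eqref{clock} found above. Since $F$ and $s$ are positive, the metric is smooth and $X = \dot\varphi^2/(2F)$ is finite and positive. The integral $\int \ud x/\sqrt{F}$ diverges at both ends, so the slices are complete.

The function $\sqrt{F}$ is bounded and vanishes linearly at $x_*$. On a compact interval of time $k$ and $1/\ell$ are bounded as well. Equation \eqref{cone} then bounds both $|\dot x|/(x - x_*)$ and the angular velocity. A causal curve therefore reaches neither $x_*$ nor infinity in finite $t$, and every inextendible one meets each slice exactly once. The slices are Cauchy surfaces.

To locate the horizon we use
\begin{equation}
  \psi = \sqrt{F} + Bx \left( s\, \ell^{-2} - \ell^2 \right) \,.
\end{equation}
At fixed $x$ this decreases strictly with time. It always exceeds its value at $\ell = 1$, which is $\sqrt{F} - P$ and has the sign of $x - 2m_0$. A ray in $x > 2m_0$ thus obeys $\dot x > \sqrt{F} (\sqrt{F} - P) > 0$. This lower bound depends on $x$ alone, so the ray escapes.

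At the cylinder, $\psi \to B x_* \ell^{-2} (s_* - \ell^4)$. This eventually becomes negative if $\ell_\infty^4 > s_*$, which by \eqref{hB} and \eqref{critical} means
\begin{equation}\label{Nariai}
  \sqrt3 \, s_*^{1/4} x_* H_\infty < 1 \,.
\end{equation}
This is the analogue of the Nariai bound. It holds whenever $2\sqrt3\, m_0 H_\infty \leq 1$, and for all masses if $H_\infty = 0$. Assume it. There are then $t_1$ and $x_1 > x_*$ such that $\psi < 0$ for $t \geq t_1$ and $x \leq x_1$. Rays in that region do not escape, so there is an event horizon with $x_* < x_H(t) \leq 2m_0$ for all $t > t_b$.

On the horizon $\psi \geq 0$. Otherwise $\psi$ would be negative at a slightly larger $x$ at the same time. It would remain negative there, and a ray outside the horizon would fail to escape. Hence $x_H$ does not decrease, and the area $4\pi \ell^2 x_H^2$ increases strictly. Moreover $M \to 0$, so by \eqref{theta} each sphere with $x_* < x \leq x_1$ is eventually trapped.

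As $t \to \infty$, the metric coefficients converge at fixed $x$. The limit is stationary, its $(t,r)$ block has determinant $-1$, and
\begin{equation}
  -g_{tt} = F - r^2 k^2 = 1 - \frac{2m_\infty}{r} - H_\infty^2 r^2 \,,
\end{equation}
with $m_\infty = m_0 \ell_\infty - cH_\infty$. This is Schwarzschild--de~Sitter, or Schwarzschild if $H_\infty = 0$. Since $x_H$ converges, $\psi$ vanishes at its limit, and the event horizon tends to a zero of $g_{tt}$.

We have established the following. \emph{For every $m_0>0$ and every smooth $H(t)>0$ on $(t_b,\infty)$ with $\dot H<0$, the action \eqref{SAFG} with the functions \eqref{theory} has a smooth, globally hyperbolic, asymptotically FLRW solution \eqref{trumpet} with complete slices. When \eqref{Nariai} holds, it contains trapped spheres and has a smooth event horizon that meets every slice and has strictly increasing area.}

We do not claim that the interior is geodesically complete. The energy density measured along $u^\mu$ is
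\begin{equation}
  \rho = 3h^2 + \frac{2M\cK}{N} + \frac{3M^2}{N^2} \,,
\end{equation}
and it grows without bound down the cylinder. In generalized McVittie the same expression diverges at finite distance, on a surface that emits light at every $t$. Here the divergence lies at infinite distance on each slice, and no causal curve leaves it or reaches it at finite $t$.

\subsection{Which actions admit black holes}\label{sec:criterion}

We return to a general action \eqref{tuned} and define
\begin{equation}\label{Delta}
  \Delta(\varphi) \equiv \left( h_{,\varphi} + g_0 h \right) \left( h_{,\varphi} - 3 g_0 h \right) = \frac{\epsilon w}{\dot\varphi^2} \,.
\end{equation}
Since $w = \epsilon - 4Mh$, the condition $\Delta > 0$ is equivalent to $\epsilon \neq 0$ and $\sigma < 1$. By the \emph{outer region} of a slice we mean the largest range $r_1 < r < \infty$ on which the solution is smooth and $F>0$. It ends at the outermost minimal sphere, cylinder or singularity.

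Suppose that $g_0 \neq 0$ and $\Delta \leq 0$ on a slice of an asymptotically FLRW solution. If $\epsilon = 0$, Eq.~\eqref{algy} gives $y \propto r^{-3/2}$, and $F \to 1$ in \eqref{Fy} forces $y = 0$. If $\epsilon \neq 0$, then $\sigma \geq 1$ and
\begin{equation}
  (1 - \sigma y)^2 = 1 - \frac{2\sigma c}{h r^3} \,.
\end{equation}
The right-hand side has no double zero, so $1 - \sigma y$ cannot vanish where $y$ is differentiable. It is positive at infinity, and therefore $y < 1/\sigma \leq 1$. In both cases $k>0$, so $\psi>0$ throughout the outer region. If $g_0>0$, the sign for which the generalized McVittie mass grows, then $\theta_+ > 0$ there too, whatever the mass function.

The Appendix proves a converse. Let $\varphi(t)$, $t \geq t_0$, be a history along which
\begin{equation}\label{hyp}
\begin{gathered}
  \Delta > 0 \,, \qquad \sup \sigma < 1 \,, \\
  \sigma, \quad \dot\sigma/h, \quad \epsilon/h^2, \quad h\ell \quad \text{are bounded.}
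\end{gathered}
\end{equation}
Then for every sufficiently small $m(t_0)>0$ there is an asymptotically FLRW solution that is smooth on a region $t \geq t_0$, $r \geq r_0(t)$. Its inner boundary is spacelike, causal curves can only leave through it, and it is enclosed by a smooth event horizon $r_H(t)$. As $m(t_0) \to 0$,
\begin{equation}\label{growth}
  \frac{r_H(t)}{2m(t)} \to 1 \,, \qquad \frac{m(t)\,\ell(t_0)}{m(t_0)\,\ell(t)} \to 1 \,,
\end{equation}
uniformly in $t \geq t_0$. If $\varphi$ tends to a value where $h$ and $\Delta$ are positive, with $\dot\varphi \to 0$, then \eqref{hyp} holds for large $t_0$ and the outer region eventually contains trapped spheres.

Together these results give a sharp criterion. \emph{An action \eqref{SAFG} satisfying \eqref{tuned}, with $g_0>0$ and $h>0$, has an asymptotically FLRW spherical solution with a trapped sphere in its outer region if and only if $\Delta(\varphi)>0$ for some $\varphi$.} The excluded actions are those for which
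\begin{equation}
  -3 \leq \frac{\ud \ln h}{\ud \ln \ell} \leq 1
\end{equation}
everywhere. The explicit example of Ref.~\cite{AFG} has constant $h$ and is among them.

Growth laws $m \propto a^n$ have been proposed for astrophysical black holes \cite{Farrah}. To realize one, take $a \propto t^p$ with $p>0$, and $\ell \propto a^n$ with $0<n<1$. Then
\begin{equation}
  h = \frac{(1 - n) p}{t} \,, \qquad \sigma = \frac{4np}{1 + np} \,.
\end{equation}
For $np < 1/3$ all the conditions \eqref{hyp} hold, and there are regular event horizons that grow as $a^n$ in the sense of \eqref{growth}. For $np \geq 1/3$ no sphere of the outer region is trapped, and every ray there moves to larger $x$. The threshold is $n = 1/2$ for a dust-like expansion and $n = 2/3$ for a radiation-like one. The range $n \geq 1$ has $h \leq 0$ and lies outside our assumptions.

\section{Conclusions}\label{sec:conclusions}

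We have integrated the spherical equations of the Horndeski theories in the extended cuscuton class. The solution consists of an algebraic equation for the extrinsic curvature and a quadrature for the lapse. Generalized McVittie is the case without shear, and neither its mass law nor its visible singularity is required by the theory.

For the action \eqref{theory}, asking the slices to end in a cylinder selects an elementary solution with as many free data as generalized McVittie and the same far field. It describes, with full backreaction, a black hole that grows through a regular event horizon and settles down to Schwarzschild or Schwarzschild--de~Sitter. For the other actions of Ref.~\cite{AFG} with growing mass, the sign of $\Delta$ decides whether trapped spheres can occur in the outer region.

Several limitations remain. Our horizons are those of light, while the scalar obeys an instantaneous constraint and needs an inner boundary condition. The cylinder supplies one in the example, but in the Appendix the condition is chosen for convenience, and we have not shown which one collapse would select. As in Ref.~\cite{AFG}, the scalar is the only source and the action does not determine $\varphi(t)$. Ordinary matter, rotation and stability have not been treated. The trumpet solution is a convenient background for these problems, because its perturbations can be posed on complete Cauchy surfaces that cross the horizon.

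\appendix

\section{Event horizons for $\Delta > 0$}

We prove the existence statement of Sec.~\ref{sec:criterion}. Assume \eqref{hyp}. Constants implied by $O(\cdot)$ depend on the history $\varphi(t)$, but not on $t$, $r$ or the mass.

Since $M = \sigma\epsilon/(4h)$ and $\dot h = Mh - \epsilon$, we have $M = O(h)$ and $\dot h = O(h^2)$. Thus $1/h$ grows at most linearly, and $\int^\infty h\, \ud t = \infty$. The bounded function $E \equiv h^2 \ell^2$ obeys
\begin{equation}\label{Edot}
  \dot E = -(2 - \sigma)\, \epsilon h \ell^2 = O(hE) \,.
\end{equation}
It is monotonic because $\epsilon$ does not vanish, so $\int^\infty |\dot E|\, \ud t$ is finite.

\emph{Mass function.} Choose a constant $y_0 = 1 + b$, with $0<b<1$, such that $\sup (\sigma y_0) < 1$. Put $Y = y_0 - \sigma y_0^2/2$ and $\Gamma = 1 - 3b^2/4$. We parametrize the solution by a radius $r_0 = \ell x_0(t)$, setting
\begin{equation}\label{ansatz}
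  z = h r_0 \,, \quad c = Y h r_0^3 \,, \quad 2m = r_0 (1 - \Gamma z^2) \,.
\end{equation}
The only condition to impose is $\dot m - Mm = \epsilon c$. By \eqref{Edot} and $z^2 = E x_0^2$, it reads
\begin{equation}\label{x0}
  (1 - 3\Gamma z^2)\, \dot x_0 = \left( \Gamma - \frac{2Y}{2 - \sigma} \right) x_0^3 \dot E \,.
\end{equation}
Let $x_0(t_0) = \xi$. As long as $z^2 \leq 1/6$, the derivative of $x_0^{-2}$ is $O(|\dot E|)$, so $x_0^{-2} = \xi^{-2} + O(1)$. For small $\xi$ this keeps $z^2$ below $1/6$. The solution therefore exists for all $t \geq t_0$, with
\begin{equation}\label{x0est}
  \frac{x_0}{\xi} = 1 + O(\xi^2) \,, \quad z = O(\xi) \,, \quad \frac{\dot x_0}{x_0} = O(z^2 h) \,.
\end{equation}

\emph{Regularity.} Equation \eqref{ys} gives $s^2 = 1 - 2\sigma Y (r_0/r)^3$. For $r \geq r_0$, $s$ lies between $1$ and $1 - \sigma y_0$, so it is bounded and bounded away from zero. Hence $y(r_0) = y_0$ and
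\begin{equation}
  y,\; r y',\; Dy/h = O(r_0^3/r^3) \,.
\end{equation}
Inserting this in \eqref{Fy} yields
\begin{equation}\label{Fest}
  F(r_0) = \frac{b^2 z^2}{4} \,, \qquad F' = \frac{r_0}{r^2} \left[ 1 + O(z^2) \right] \,.
\end{equation}
So $F$ increases from a positive value to $1$. Next, $D(h r^3 y) = O(z^2 r_0)$, and by \eqref{Fest} the integrand in \eqref{lapsey} is $O(z^2) F'/F^{3/2}$. The integral is then $O(z^2/\sqrt{F}) = O(z)$, and
\begin{equation}\label{Nest}
  N = \sqrt{F} \left[ 1 + O(z) \right] > 0 \,.
\end{equation}
Both $F$ and $h r^3 y$ are smooth in $t$ and $1/r$ up to $1/r = 0$. The solution is therefore smooth on a neighborhood of $r \geq r_0$ and is asymptotically FLRW.

\emph{Inner boundary.} At $r_0$ we have $rk = -bz$ and $\sqrt{F} = bz/2$. By \eqref{rays} and \eqref{Nest}, every future-directed causal curve there obeys
\begin{equation}
  \frac{\dot x}{x} \leq \frac{N\psi}{r_0} = -\frac{b^2}{4}\, z h \left[ 1 + O(z) \right] \,.
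\end{equation}
For small $\xi$ this is strictly less than $\dot x_0/x_0 = O(z^2 h)$. The boundary is spacelike, and causal curves cross it only inwards.

\emph{Horizon.} Fix $\delta>0$ and consider $x \geq (1 + \delta)\xi$. For small enough $\xi$, Eqs.~\eqref{x0est}, \eqref{Fest} and \eqref{Nest} bound $F$ and $N$ below by a positive constant that depends only on $\delta$. Since $rk = hr + O(z)$, it follows that $hr \leq \psi \leq 1 + hr$. Rays in this region exist for all later times and satisfy $\dot x/x \geq Nh$. They escape, because $\int^\infty h\, \ud t = \infty$.

The rays that leave through the inner boundary do so transversally. Their initial radii form a nonempty, relatively open subset of $[\xi,\infty)$, disjoint from the open set of escaping ones. The limiting ray $x_H$ belongs to neither set, so
\begin{equation}
  x_0(t) < x_H(t) < (1 + \delta)\xi \qquad \text{for all } t \geq t_0 \,.
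\end{equation}
It generates a smooth event horizon. As $\delta$ is arbitrary, \eqref{ansatz} and \eqref{x0est} give \eqref{growth}.

\emph{Trapped spheres.} At the inner boundary, \eqref{theta} gives
\begin{equation}
  \frac{r_0 \theta_+}{2} = -\frac{bz}{2} + \frac{2M}{bh} \left[ 1 + O(z) \right] \,.
\end{equation}
Suppose that $\varphi$ tends to a value where $h$ and $\Delta$ are positive, and that $\dot\varphi \to 0$. The quantities $h$, $\ell$ and $\sigma$ are smooth functions of $\varphi$ near that value, while $\epsilon$, $\dot\sigma$ and $M$ are proportional to $\dot\varphi$. Thus \eqref{hyp} holds for large $t_0$. Since $h$ and $z$ stay bounded away from zero while $M \to 0$, we have $\theta_+ < 0$ at late times. This completes the proof.

\end{document}
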